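# Multi-Mode Stability and Lifetime of Discrete Time Crystals in Bouncing Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bosons with contact interactions bouncing on an oscillating mirror form a discrete time crystal (DTC) whose lifetime exceeds any prescribed power of the single-particle tunnelling time $1/J$. The proof treats the exact many-body Schrödinger equation with all modes retained. It covers every period multiple $s\ge2$, both signs of the interaction, and atom numbers up to any prescribed power of $1/J$. It applies in the limit of high bouncing orbits and well-localised Wannier modes, outside a set of drive parameters of vanishing relative size. For states prepared in the $s$ resonant modes, with a weak dressing by the interaction, both the leakage into other modes and the change in energy per atom stay small throughout this time. We obtain an explicit sufficient interaction strength for a DTC, which is sharp for period doubling. The main step is to exclude resonances of any fixed number of atoms by varying the mirror amplitude.

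## 1. Introduction

A DTC responds to a drive of period $T$ with a longer period $sT$, and interactions make this response persist. Sacha [1] proposed realising one with a Bose-Einstein condensate (BEC) on an oscillating mirror. A single atom has $s$ wave-packets following the resonant orbit, and it tunnels between them at a small rate $J$ [2]. Interactions can stop the tunnelling. They can also scatter atoms into other modes, where the drive may heat them.

Mean-field and Bogoliubov studies [3, 4] assume that depletion is small. Wang, Hannaford and Dalton [5] removed this assumption with a multi-mode truncated Wigner approximation (TWA). For $s=2$ and 600 atoms they found a DTC without heating, for either sign of the interaction, over $2000T$. This is about one tunnelling cycle, and the error of the TWA was not estimated. Wang, Sacha, Hannaford and Dalton [6] reached $250{,}000T$ in a two-mode model, which excludes leakage by construction. Giergiel et al. [7] proved absolute stability for a different system, a ring with a rotating potential, which is static in a rotating frame. We know of no controlled lifetime bound beyond the tunnelling time for the bouncing gas.

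General prethermalisation theorems do not supply one. They require bounded local terms and either a fast drive [8, 9] or a spectral gap [10]. Here the contact interaction is unbounded and the unperturbed quasi-energies are dense.

In this paper we prove such a bound. Theorem 1 shows that an $s$-mode Hamiltonian describes the exact evolution, in the energy norm, up to time $J^{-K}$ for any fixed $K$. Theorem 2 shows that the subharmonic response persists for this whole time above an explicit threshold. The results are asymptotic, and Section 4 sets out their limits.

We use the pendulum description of the resonance [2], a local Schrieffer-Wolff transformation [10, 11], and parameter averaging in the manner of Wegner [12]. The new step is Section 2.5, which controls the small denominators at every order. When the mirror amplitude changes, the resonant quasi-energies move at essentially the greatest possible rate. Only states in resonance islands can keep pace with them, and an arithmetic condition together with convexity excludes transitions into those states.

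Section 2 develops the theory and Section 3 derives the results. Sections 4 and 5 contain the discussion and conclusions. Four supporting lemmas are proved in the Appendices.

## 2. Normal Form Theory for the Driven BEC

### 2.1 Hamiltonian

In gravitational units and in the frame of the mirror, the model of [5] is

$$H(t)=\sum_{i=1}^Nh_i(t)+g\sum_{i<j}\delta(z_i-z_j),\qquad h(t)=h+V(t),\tag{1}$$

where $h=-\frac12\partial_z^2+z$ on $z>0$ with a hard wall, $V(t)=-\lambda z\cos\omega t$ and $T=2\pi/\omega$. The single-particle Floquet operator is $\mathcal K=h(t)-i\partial_t$.

Let $\mathsf h=\sum_ih_i$, and let $\mathcal H^\pm$ be the spaces with norms $\|\Psi\|_\pm=\|\mathsf h^{\pm1/2}\Psi\|$. Integration by parts gives $\|z\psi\|\le\|h\psi\|$, and the Sobolev inequality gives $\delta(z_1-z_2)\le Ch_1$. For small $\lambda$ and $|g|N$, the form $H(t)$ is therefore comparable with $\mathsf h$. It generates a unitary propagator $\mathcal U(t,t')$ preserving $\mathcal H^+$ [13].

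The undriven part $H_{\rm st}$ of (1) satisfies

$$\Big|\frac d{dt}\langle H_{\rm st}\rangle\Big|=\Big|\lambda\cos\omega t\,\frac d{dt}\Big\langle\sum_iz_i\Big\rangle\Big|\le\lambda\sqrt{2N}\,\|\Psi\|\,\|\Psi\|_+ .$$

Since $\sqrt N\|\Psi\|$ is conserved and is at most $\|\Psi(t')\|_+$, integration gives

$$\|\mathcal U(t,t')\Psi\|_+\le C(1+|t-t'|)\|\Psi\|_+ .\tag{2}$$

### 2.2 Choice of Parameters

Fix integers $s\ge2$ and $K\ge1$. Define

$$\Omega=\frac\omega s,\quad A=\frac\lambda{\omega^2},\quad b=\frac{\omega^4}{2\pi^2s^2},\quad q=\frac A{2b},\quad\tau=\frac{\pi^2}{6\omega^3},\quad J=\frac8{\sqrt\pi}\,b\,q^{3/4}e^{-8\sqrt q}.\tag{3}$$

Here $A$ is the mirror amplitude and $q$ measures the depth of the resonance. We take $\omega\to0$, so that the resonant orbit is high, and assume

$$q\in I_\omega=[\ln^5(1/\omega),\ \omega^{-1/50}],\qquad \operatorname{dist}(d\tau,\mathbb Z)\ge\omega\ \text{ for integers }1\le d\le\ln(1/\omega).\tag{4}$$

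The second condition removes a fraction $O(\omega\ln(1/\omega))$ of each unit interval of $\tau$. For the gas we assume

$$N\le J^{-K},\qquad|g|N\le J^{1/2},\qquad\text{and put }\eta=J+|g|N.\tag{5}$$

Constants $c,C>0$ depend only on $s$, $K$ and other quantities declared fixed. Symbols $o(\cdot)$ refer to $\omega\to0$, uniformly in $q,g,N$.

Put $\ell=\omega^{-1/10}$. We call a quantity *moderate* if it is $O(\omega^{-C})$ and *negligible* if it is $O(e^{-c\sqrt\ell})$. We write $\simeq$ for equality up to a negligible error. By (4), any positive power of $J$ times a moderate quantity tends to zero. A negligible quantity remains negligible when multiplied by a fixed power of $1/J$ or $N$.

A bar denotes the average over $sT$. For $f=\sum_mf_me^{-im\omega t}$, with $m\in\mathbb Z/s$, the *degree* is the largest $|m|$ present. We use the submultiplicative norm $|f|_w=\sum_me^{|m|/\sqrt\ell}\|f_m\|$.

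### 2.3 Gravitational Modes

Let $F(y)=\mathrm{Ai}(2^{1/3}y)$. The Airy asymptotics [14, §§9.7–9.8] give $F(-E)=M(E)\sin\pi\mathcal N(E)$. For large $E$ in a sector about the positive axis, $M$ and $\mathcal N$ are analytic and

$$M(E)={\rm const}\cdot E^{-1/4}\big(1+O(E^{-3})\big),\qquad\mathcal N(E)=\frac{(2E)^{3/2}}{3\pi}+\frac14+O(E^{-3/2}).\tag{6}$$

The levels $\epsilon_n$ of $h$ solve $\mathcal N(\epsilon_n)=n$. The normalised modes are $\xi_n=\sqrt2F(z-\epsilon_n)/F'(-\epsilon_n)$, and they have the standard matrix elements

$$\langle\xi_n,z\xi_k\rangle=-(\epsilon_n-\epsilon_k)^{-2},\qquad n\ne k.\tag{7}$$

The $r{:}1$ resonance lies at the energy $E_r$ where $\omega\mathcal N'(E_r)=r$. With $\nu_r=\mathcal N(E_r)$, Eq. (6) gives

$$E_r=3\omega\tau r^2+O(b),\qquad\nu_r=2\tau r^3+\tfrac14+O(\omega^3).\tag{8}$$

For bounded $r$ and $x=(n-\nu_r)/r=O(\ell)$, it also gives

$$\epsilon_n=E_r+\omega x-b_rx^2+o(b),\qquad b_r=bs^2/r^2.\tag{9}$$

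### 2.4 Floquet and Wannier Modes

The quantum pendulum is the operator on square-summable sequences

$$(P_\kappa c)_m=(m+\kappa)^2c_m+q(2c_m-c_{m+1}-c_{m-1}).$$

It is equivalent to Mathieu's equation with parameter $4q$. For real $\kappa$ its two lowest eigenvalues are $\sqrt q+O(1)$ and $3\sqrt q+O(1)$. Its lowest band has width $(4J/b)(1+o(1))$ [14, Eqs. 28.8.1–2].

Put $n_0=\lceil\nu_s\rceil$ and $\kappa_a=(n_0+a-\nu_s)/s$ for $a=0,\dots,s-1$. Let $\gamma(x)=(\pi\sqrt q)^{-1/4}e^{-x^2/(2\sqrt q)}$.

**Lemma 1** (Appendix A). *There are $T$-periodic functions $\phi_a$ of degree at most $\ell$, with $|h\phi_a|_w$ moderate, and real numbers $\mu_a$, such that*

$$(\mathcal K-\mu_a)\phi_a\simeq0,\qquad\langle\phi_a(t),\phi_{a'}(t)\rangle\simeq\delta_{aa'},$$

$$\phi_a=\sum_{|m|\le\ell}\gamma(m+\kappa_a)\,\xi_{n_0+a+sm}\,e^{-im\omega t}+o(1).\tag{10}$$

*Write $\mu_a=\mu+a\Omega+j_a$ with $\sum_aj_a=0$. Then*

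$$j_a=2J\cos2\pi\kappa_a+o(J),\qquad\mu=E_s+\omega\kappa_0+A-b\sqrt q\,(1+o(1)),\qquad\frac{d\mu}{dA}=1+o(1).\tag{11}$$

We do not assume that $\mathcal K$ has exact eigenfunctions. The Wannier modes are

$$\Phi_l(t)=s^{-1/2}\sum_ae^{2\pi ial/s}e^{-ia\Omega t}\phi_a(t)=\Phi_0(t-lT),\qquad l\in\mathbb Z_s.$$

They have period $sT$. Let $\Phi(t):\mathbb C^s\to L^2$ have these modes as columns. Then $(\mathcal K-\mu)\Phi\simeq\Phi j$, where $j$ is the circulant matrix with eigenvalues $j_a$. The $s$-mode Hamiltonian, of the type used in [1, 6], is

$$H_s=\sum j_{ll'}a_l^\dagger a_{l'}+\frac g2\sum U_{l_1l_2l_3l_4}a_{l_1}^\dagger a_{l_2}^\dagger a_{l_3}a_{l_4},\qquad U_{l_1l_2l_3l_4}=\overline{\int\Phi_{l_1}^*\Phi_{l_2}^*\Phi_{l_3}\Phi_{l_4}\,dz}.$$

**Lemma 2** (Appendix B). *The on-site integral $U=U_{llll}$ satisfies*

$$c\,\omega^2q^{1/4}\le U\le C\omega^2q^{1/4}\ln(1/\omega).$$

*All the other integrals are $o(U)$.*

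With $N_l=a_l^\dagger a_l$ and $\vartheta=2\pi\kappa_0$, it follows that, in operator norm,

$$H_s=J\sum_l\big(e^{i\vartheta}a_{l+1}^\dagger a_l+{\rm h.c.}\big)+\frac{gU}2\sum_lN_l(N_l-1)+o\big(NJ+|g|N^2U\big).\tag{12}$$

### 2.5 Few-Body Resonances

We first separate off the high levels. Let $\Pi$ project onto $\xi_1,\dots,\xi_L$, and let $\Pi^\perp=1-\Pi$.

**Lemma 3** (Appendix C). *Fix $\Lambda\ge2$. There is an $L=O(\omega^{-3})$, independent of $q$, with $\epsilon_L\ge\Lambda E_s$ and $|L-\nu_r|\ge c\omega^{-3}$ for all integers $r\geq1$, for which the following hold.*

1. *There is a $T$-periodic $X=\Pi^\perp X\Pi$ with $|X|_w\le\omega$ and $|hX|_w$ moderate. It defines an isometry $Y=(\Pi+X)Q^{-1/2}$ on the range of $\Pi$, where $Q=\Pi+X^\dagger X$.*
2. *There is a $T$-periodic Hermitian matrix $\tilde h=\Pi h(t)\Pi+R(t)$, with $\|R\|+\|\partial_qR\|=o(b)$, such that $\tilde{\mathcal K}=\tilde h-i\partial_t$ satisfies $\mathcal KY\simeq Y\tilde{\mathcal K}$.*
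3. *There are exact solutions of $\tilde{\mathcal K}\tilde\phi_a=\mu_a\tilde\phi_a$, orthonormal at each time, with $Y\tilde\phi_a\simeq\phi_a$.*

*These functions are analytic in $q$. They are also analytic and moderate for $|{\rm Im}\,\omega t|\le c/\sqrt\ell$, where $\|\tilde h\|=O(\omega^{-2})$.*

We call the remaining $L-s$ Floquet states of $\tilde h$ *outer states*. By Rellich's theorem [15], they and their quasi-energies $\varepsilon$ can be chosen analytic in $A$.

**Lemma 4.** *Every outer quasi-energy satisfies $-C\le d\varepsilon/dA\le1+o(1)$. If $d\varepsilon/dA>\frac12$, then for some positive integer $r\le r_*=O(1)$,*

$$\varepsilon\in\omega\tau r^2+A-b\sqrt q\,y+\frac\omega{4r}\mathbb Z,\qquad\frac sr-o(1)\le y\le Cq^3.\tag{13}$$

*If this $r$ equals $s$, then $y\ge3-o(1)$.*

*Proof.* Expand the normalised outer state $\varphi$ in the basis $\xi_ne^{-im\omega t}$, whose labels $(n,m)$ we call sites. We have $\|\Pi V\Pi\|\le\lambda\epsilon_L\le CA$. The Hellmann-Feynman formula gives

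$$d\varepsilon/dA=\overline{\langle\varphi,V\varphi\rangle}/A+o(1).$$

Let $\Sigma$ be the set of sites with $|\epsilon_n-m\omega-\varepsilon|\le A\sqrt q$. By the eigenvalue equation, the part of $\varphi$ outside $\Sigma$ has norm $O(q^{-1/2})$. Level spacings below $L$ are at least $c\omega$, so $\Sigma$ contains at most one site for each $m$.

The drive links sites $(n,m)$ and $(k,m+1)$. If both are in $\Sigma$, then $\epsilon_k-\epsilon_n=\omega+O(A\sqrt q)$, and by (7) the matrix element is $\frac A2(1+o(1))$. Each site has at most two such links. This proves the bounds on the slope.

For a link in $\Sigma$ put $r=k-n$. Then $1\le r\le r_*$, and (6) gives $x=(n-\nu_r)/r=O(q^{3/2})$. By (9),

$$\epsilon_n-m\omega=E_r+\omega\kappa-b_rx^2+o(b),\qquad\kappa=x-m=(n-rm-\nu_r)/r.$$

Possible values of $\omega\kappa$ differ by at least $\omega/r$. All links with a given $r$ therefore lie on one chain of constant $\kappa$. If the slope exceeds $\frac12$, then $\varphi$ has norm at least $c$ on the part $|x|\le Cq^{3/2}$ of one such chain. In particular $\varepsilon=E_r+\omega\kappa+A-b_r\alpha$ with $\alpha=O(q^3)$.

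Restrict $\varphi$ to this chain. Multiply it by a cutoff of slope $O(1/\ell)$ that equals one for $|x|\le\ell/2$ and zero for $|x|\ge\ell$. The result $v$ satisfies

$$\|v\|\ge c,\qquad\|(P_\kappa^{(r)}-\alpha)v\|=o(1),$$

where $P_\kappa^{(r)}$ is the pendulum with $q$ replaced by $qr^2/s^2$. Indeed, each error in the eigenvalue equation is $o(b)$:

- The cutoff contributes $O(A/\ell)$.
- The variation of (7) along the chain contributes $O(A\omega^3\ell)$.
- Off-chain sites with these values of $m$ are detuned by at least $c\omega$. They carry norm $O(A/\omega)$ and contribute $O(A^2/\omega)$.
- The term $R$ and the error in (9) are $o(b)$.

Hence $\alpha\ge(r/s)\sqrt q-C$, and (8) gives (13).

If $r=s$, Eq. (10) shows that the pendulum ground state on this chain is, up to $o(1)$, some $\tilde\phi_ae^{-im'\omega t}$ with integer $m'$. The outer state is orthogonal to that function. Thus $v$ has overlap $o(1)$ with the ground state, and $\alpha\ge3\sqrt q-C$. ∎

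**Lemma 5.** *Fix $\Lambda$ and $k\ge1$. Outside a set of $q\in I_\omega$ of measure $O(\omega^2)$, any $k$ outer quasi-energies, with repetitions allowed, satisfy*

$$\operatorname{dist}\Big(k\mu-\sum_{i=1}^k\varepsilon_i,\ \Omega\mathbb Z\Big)\ge b\,\omega^{3k+2}.\tag{14}$$

*Proof.* Put $\Theta(A)=k\mu-\sum_i\varepsilon_i$. We claim that $\Theta'\ge\frac14$ wherever $\operatorname{dist}(\Theta,\Omega\mathbb Z)\le b$. By (11) and Lemma 4, it suffices to show that some $\varepsilon_i$ has slope at most $\frac12$ there.

Suppose not. Then each $\varepsilon_i$ has the form (13). So does $\mu$, with $r=s$ and $y=1+o(1)$. Take $r_*\ge s$ and $d_0=4\,r_*!$. We obtain

$$\omega\tau\Big(ks^2-\sum_ir_i^2\Big)+b\sqrt q\Big(\sum_iy_i-k+o(1)\Big)\in\frac\omega{d_0}\mathbb Z.\tag{15}$$

The second term is $o(\omega^2)$, so (4) forces $\sum_ir_i^2=ks^2$. The second term must then vanish, giving $\sum_iy_i=k+o(1)$.

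If the $r_i$ are not all equal to $s$, strict convexity of $t^{-1/2}$ gives $\sum_is/r_i>k$. The excess is bounded below because there are finitely many choices of the $r_i$. If they all equal $s$, then $\sum_iy_i\ge3k-o(1)$. Both cases are contradictions, and the claim follows.

The total variation of $\Theta$ is $O(b\omega^{-1/50})\ll\Omega$, so it can come within $b$ of at most one point of $\Omega\mathbb Z$. By the claim it passes through that neighbourhood at most once. For each choice of branches, (14) therefore fails on a set of $q$ of measure at most $4\omega^{3k+2}$. There are at most $L^k=O(\omega^{-3k})$ choices. ∎

Define

$$\mathcal L_k=\sum_{i=1}^k\big(h(t)-\mu-\Phi j\Phi^\dagger\big)_i-i\partial_t,$$

so that $\mathcal L_k\Phi^{\otimes k}\simeq0$. We call an $sT$-periodic function *band-limited* if its degree is $O(\omega^{-3})$. Norms of such functions include the supremum over time.

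**Lemma 6** (Appendix D). *Fix $k$ and the constant in the degree bound. Outside a set of $q$ of measure $O(\omega^2)$, each band-limited $k$-particle source $S$ with $\|S\|_-\le1$ has a band-limited $\chi$, with $\|\chi\|_+$ moderate, such that*

$$\mathcal L_k\chi\simeq S-\Phi^{\otimes k}\,\overline{(\Phi^{\otimes k})^\dagger S}\qquad\text{in }\mathcal H^-.\tag{16}$$

*The map $S\mapsto\chi$ is linear and commutes with permutations. The degree constant of $\chi$ may be larger than that of $S$.*

### 2.6 Many-Body Normal Form

Consider sums $B=\sum_ZB_Z$, where $B_Z$ acts on the set $Z$ of atoms, and put

$$\|B\|_{\rm loc}=\max_i\sum_{Z\ni i}\|B_Z\|.$$

We measure Hermitian terms as maps $\mathcal H^+\to\mathcal H^-$. We measure anti-Hermitian generators by the larger of their norms on $L^2$ and $\mathcal H^+$, which by duality also bounds them on $\mathcal H^-$. Adding spectator atoms does not increase these norms.

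Terms on disjoint sets commute. For a $k$-body $B$ and a $k'$-body generator $G$, the commutator is therefore $(k+k'-1)$-body, and

$$\|[B,G]\|_{\rm loc}\le2(k+k')\|B\|_{\rm loc}\|G\|_{\rm loc}.\tag{17}$$

Likewise $\pm[\mathsf h,G]\le2\|G\|_{\rm loc}\,\mathsf h$. Gronwall's inequality then bounds $e^{\theta G}$ on $\mathcal H^\pm$ by $e^{|\theta|\|G\|_{\rm loc}}$, independently of $N$.

**Lemma 7.** *Fix an order $p$. Outside a set of $q$ of measure $O(\omega^2)$ there are an $sT$-periodic generator $G$ and a time-independent Hermitian $H_{\rm eff}$ on $(\mathbb C^s)^{\otimes N}$. Both are permutation symmetric and at most $(p+1)$-body, and*

$$\|G\|_{\rm loc}\le\omega^{-C}\eta,\qquad\|H_{\rm eff}-H_s\|\le N\omega^{-C}\eta^2.\tag{18}$$

*The map $\mathcal W=e^G\Phi^{\otimes N}$ satisfies*

$$(H(t)-N\mu-i\partial_t)\mathcal W=\mathcal WH_{\rm eff}+\rho,\qquad\|\rho\|_-+\|\dot\rho\|_-\le N^3\omega^{-C}\eta^{p+1}.\tag{19}$$

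*Proof.* Write $H(t)-N\mu-i\partial_t=\mathcal L_N+B^{(1)}$, where

$$B^{(1)}=\sum_i(\Phi j\Phi^\dagger)_i+g\sum_{i<i'}\delta(z_i-z_{i'}),\qquad\|B^{(1)}\|_{\rm loc}\le C\eta.$$

Set $G=\sum_{n=1}^pG^{(n)}$. The order-$n$ term of $e^{-G}(\mathcal L_N+B^{(1)})e^G$ is $[\mathcal L_N,G^{(n)}]+B^{(n)}$. For $n\ge2$, $B^{(n)}$ is a finite combination of nested commutators. Each starts from $B^{(1)}$ or from some $[\mathcal L_N,G^{(n')}]$ with $n'<n$, and involves only earlier generators.

We construct $G^{(n)}$ inductively so that it is band-limited, is $(n+1)$-body, and has local norm at most $\omega^{-C}\eta^n$. Then $[\mathcal L_N,G^{(n)}]$ has the same properties, and by (17) so does $B^{(n+1)}$.

For each term $B_Z$ of $B^{(n)}$, write $\Phi_Z=\Phi^{\otimes Z}$ and $H_Z^{(n)}=\overline{\Phi_Z^\dagger B_Z\Phi_Z}$. Lemma 6, applied to each column, solves

$$\mathcal L_Z\chi\simeq\Phi_ZH_Z^{(n)}-B_Z\Phi_Z,$$

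with bounds and errors proportional to $\|B_Z\|$. Subtracting $\Phi_Z$ times a constant matrix, we arrange that $y=\Phi_Z^\dagger\chi$ has $\bar y\simeq0$. Pairing the equation with $\Phi_Z$ gives $i\dot y\simeq\Phi_Z^\dagger B_Z\Phi_Z-H_Z^{(n)}$. The right side is Hermitian, so $y^\dagger\simeq-y$.

The anti-Hermitian operator

$$G_Z^{(n)}=\chi\Phi_Z^\dagger-\Phi_Z\chi^\dagger-\tfrac12\Phi_Z(y-y^\dagger)\Phi_Z^\dagger$$

therefore obeys $G_Z^{(n)}\Phi_Z\simeq\chi$. It follows that

$$\big([\mathcal L_N,G_Z^{(n)}]+B_Z\big)\Phi_Z\simeq\Phi_ZH_Z^{(n)}.$$

This closes the induction. Lemma 6 is needed for only finitely many particle numbers and degree constants, none depending on $g$ or $N$.

Put $H_{\rm eff}=\sum_{n\le p}\sum_ZH_Z^{(n)}$. Its first-order part is $\simeq H_s$, which gives (18).

By Taylor's formula with integral remainder, the omitted terms are finitely many nested commutators of order at least $p+1$, some conjugated by $e^{\theta G}$ with $0\le\theta\le1$. Their norm from $\mathcal H^+$ to $\mathcal H^-$ is at most $N\omega^{-C}\eta^{p+1}$. The norm of $\Phi^{\otimes N}$ into $\mathcal H^+$ is at most $\sqrt N\omega^{-C}$, and a time derivative costs at most $N\omega^{-C}$. The negligible errors are smaller than the resulting bound. This proves (19). ∎

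## 3. Results

### 3.1 Evolution, Depletion and Mean Energy at Long Times

For a normalised symmetric $\psi\in(\mathbb C^s)^{\otimes N}$, we call $\Phi(0)^{\otimes N}\psi$ the *bare* state and $\mathcal W(0)\psi$ the *dressed* state. Both have norm $\simeq1$.

**Theorem 1.** *Fix $s\ge2$ and $K\ge1$. For every sufficiently small $\omega$ satisfying (4), there is a set of $q\in I_\omega$, of measure at most $\omega$, outside which the following hold for all $g,N$ satisfying (5) and all $|t|\le J^{-K}$.*

*(a) The exact solution starting from any dressed state obeys*

$$\big\|\Psi(t)-e^{-iN\mu t}\,\mathcal W(t)\,e^{-iH_{\rm eff}t}\psi\big\|_+\le J^K,\tag{20}$$

*where $\mathcal W$ and $H_{\rm eff}$ are given by Lemma 7 with $p=14K$.*

*(b) In this solution, the mean fraction of atoms outside the $s$ Wannier modes is at most $\omega^{-C}\eta^2$.*

*(c) Its mean energy per atom is $\langle H(t)\rangle/N=E_s+O(\omega^{9/10})$, where $E_s\sim\pi^2s^2/(2\omega^2)$.*

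*(d) If $N\le J^{-1/3}$, the solution starting from the bare state stays within $J^{1/7}$, in $L^2$, of $e^{-iN\mu t}\Phi(t)^{\otimes N}e^{-iH_{\rm eff}t}\psi$.*

*Proof.* (a) Let $w$ be the difference in (20). Then $w(0)=0$ and $(H(t)-i\partial_t)w=\rho_1$, where (19) gives

$$\|\rho_1\|_-+\|\dot\rho_1\|_-\le N^4\omega^{-C}\eta^{p+1}.$$

The function $w-H(t)^{-1}\rho_1$ solves the same equation with source $i\partial_t(H(t)^{-1}\rho_1)$. This source obeys the same bound in $\mathcal H^+$. Duhamel's formula and (2) give

$$\|w(t)\|_+\le(1+|t|)^2N^4\omega^{-C}\eta^{p+1}\le\omega^{-C}J^{(p+1)/2-6K}\le J^K.$$

(b) For a bounded operator $O_1$ on one atom,

$$\|e^{-G}O_1e^G-O_1\|\le2\|G\|_{\rm loc}\|O_1\|.\tag{21}$$

Take $O_1$ to project onto the complement of the Wannier modes. It annihilates $\Phi^{\otimes N}$, so $\|O_1\Psi(t)\|\le\omega^{-C}\eta+J^K$. The square of this norm is the required fraction.

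(c) By Lemma 1, $h(t)\Phi\simeq\Phi(\mu+j)+i\dot\Phi$. Bernstein's inequality gives $\|\dot\Phi\|\le C\ell\omega$, so $\Phi^\dagger h(t)\Phi=E_s+O(\ell\omega)$. The interaction and the change of $\sum_ih_i(t)$ under dressing are both bounded, as forms, by $\omega^{-C}\eta\,\mathsf h$. Since (20) holds in the energy norm, the estimate passes to the exact solution.

(d) Use (a), unitarity and $\|e^G-1\|\le N\|G\|_{\rm loc}\le\omega^{-C}J^{1/6}$. ∎

Parts (b) and (c) extend by linearity to mixtures of dressed states, including thermal mixtures within the $s$ modes.

### 3.2 Initial State - Condensate in One Wannier Mode

Put $u=|g|NU/J$. For $\frac12<f<1$ define

$$u_2(f)=\frac{4|\cos\vartheta|}{\sqrt{f(1-f)}},\qquad u_s(f)=\frac{2\sqrt2}{\sqrt{f(1-f)}}+\frac2f\quad(s\ge3).$$

**Theorem 2.** *Fix $f\in(\frac12,1)$ and $\delta>0$. In the setting of Theorem 1, suppose that $N\ge q$ and $u\ge u_s(f)+\delta$. Start from the dressed condensate in $\Phi_0$, or from the bare condensate if $N\le J^{-1/3}$. Then, for either sign of $g$, the mean fraction of atoms in $\Phi_0(t)$ is at least $f-o(1)$ for all $|t|\le J^{-K}$.*

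*In particular, at times $t=nT$ in this range, the fraction in the fixed orbital $\Phi_0(0)$ is at least $f-o(1)$ if $s$ divides $n$. Otherwise it is at most $1-f+o(1)$.*

The last quantity is the normalised one-body projector of [5].

*Proof.* By Theorem 1 and (21), it suffices to study $\psi_0=|N,0,\dots,0\rangle$ under

$$\hat H=-\frac{H_{\rm eff}}{gNU}+\frac N2.$$

Equations (12) and (18) give

$$\frac{\hat H}N=\frac12\Big(1-\sum_l\frac{N_l^2}{N^2}\Big)-\frac{\operatorname{sgn}g}{uN}\sum_l\big(e^{i\vartheta}a_{l+1}^\dagger a_l+{\rm h.c.}\big)+o(1).\tag{22}$$

Thus $\|\hat H\|\le CN$ and $\|\hat H\psi_0\|=o(N)$. Also, $\hat H$ changes $N_0$ by at most $p+1$.

*Energy barrier.* Let $\Sigma$ project onto the slab $f\le N_0/N\le f+\sigma$, with $\sigma$ a small constant. On the slab, the first term of (22) is at least $f(1-f)-O(\sigma)$.

Now apply the Cauchy-Schwarz inequality to the one-body density matrix. Up to $O(\sigma)$, the modulus of the hopping sum per atom is at most

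$$4|\cos\vartheta|\sqrt{f(1-f)}\quad(s=2),\qquad2\sqrt{2f(1-f)}+2(1-f)\quad(s\ge3).$$

Each expression equals $f(1-f)u_s(f)$. For small enough $\sigma$ we therefore have $\Sigma\hat H\Sigma\ge2c_0N\Sigma$ with a constant $c_0>0$.

*Decay through the barrier.* We use a Combes-Thomas argument [16]. Let $\hat H'$ be the compression of $\hat H$ to $N_0\ge fN$. Let $v$ be a normalised eigenvector of $\hat H'$ with eigenvalue $E\le c_0N$. Then

$$\Sigma v=-[\Sigma(\hat H-E)\Sigma]^{-1}\Sigma\hat H(1-\Sigma)v.$$

The vector being inverted is supported within $p+1$ of the edge $N_0=(f+\sigma)N$. Expand the inverse in powers of $\Sigma-\Sigma(\hat H-E)\Sigma/(CN)$. This operator has norm at most $1-c$ and moves $N_0$ by at most $p+1$. Hence $v$ has norm $O(e^{-cN})$ within $p+1$ of the opposite edge, and

$$\|(\hat H-E)v\|\le CNe^{-cN}.$$

*Time evolution.* There are at most $(N+1)^s$ such eigenvectors. Since $\|\hat H'\psi_0\|=o(N)$, their span contains $\psi_0$ up to $o(1)$. By Duhamel's formula, the component of the evolved state with $N_0<fN$ has norm at most

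$$o(1)+C|t|(N+1)^{s+1}e^{-cN}.$$

This is $o(1)$ for $|t|\le J^{-K}$, because $N\ge q$ and $\ln(1/J)=O(\sqrt q)$. The stroboscopic statement follows from $\Phi_0(0)=\Phi_n(nT)$. ∎

### 3.3 Threshold Interaction Strength

Taking $f$ close to $\frac12$ shows that a DTC forms whenever $u$ exceeds the following value by a fixed margin:

$$u_{\rm th}=8|\cos\vartheta|\quad(s=2),\qquad u_{\rm th}=4+4\sqrt2\quad(s\ge3).\tag{23}$$

Interactions are responsible for this persistence. For $g=0$ and bounded $Jt$, Lemma 1 gives

$$\frac{\langle N_0\rangle}N=\Big|\frac1s\sum_ae^{-2iJt\cos2\pi\kappa_a}\Big|^2+o(1).$$

The packet thus spreads on the time scale $1/J$, except when $s=2$ and the two tunnelling paths cancel, at $\cos\vartheta\approx0$.

For $s=2$ the threshold is sharp. Suppose that $u\le8|\cos\vartheta|-\delta$, that $q\le N\le J^{-1/3}$, and that $Jt$ is bounded. By (18) we may replace $H_{\rm eff}$ with $H_s$, at a cost $o(1)$ in norm.

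For bounded mean-field Hamiltonians and product initial states, the one-body density matrix converges to the Hartree solution as $N\to\infty$. The convergence is uniform for bounded coefficients and times [17]. By (12), the Hartree equation here is the nonlinear dimer solved in [18]. Its solution gives

$$\frac{\langle N_0\rangle}N=\frac12\Big[1+\operatorname{cn}\big(4Jt\cos\vartheta,\ u/u_{\rm th}\big)\Big]+o(1),$$

where the second argument is the elliptic modulus. Below threshold the packet therefore empties in a time $O(1/J)$.

## 4. Discussion

The numerical work in [5] indicated that only the resonant modes are occupied, that the gas does not heat, and that the threshold does not depend on the sign of $g$. Theorems 1 and 2 establish these properties for the exact dynamics in the regime (4)–(5). They extend them to every $s$, and from about one tunnelling cycle to any fixed power of the tunnelling time. The total interaction energy, of order $|g|N^2U$, may greatly exceed the drive quantum $\omega$.

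The results also justify the reduction used in [6], within this regime. For bounded $u$, Eq. (18) shows that $H_s$ itself reproduces the many-body state in norm for $|t|\ll\omega^C/(NJ^2)$. When $N\le J^{-1/3}$, this includes times of order $N/J$. At later times higher-order terms can change the phases, but $H_{\rm eff}$ still acts only on the $s$ modes.

There are four limitations.

1. The theorems describe a limit. The exponents in (4) are not optimised and require extremely small $\omega$, so they do not certify the parameters of [5], where $\omega=1.4$ and $q\approx0.63$. Even there, substitution in (3) and (8) gives a splitting $4J|\cos\vartheta|\approx9.6\times10^{-4}$, comparable with the value $7.14\times10^{-4}$ reported in [5].
2. The initial state must lie in the resonant modes, up to the dressing. The harmonic-trap state of [5], which has a fixed fraction of its atoms elsewhere, is not covered.
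3. The lifetime bound is finite, and $N$ grows jointly with $1/J$. We make no claim about infinite times or about $N\to\infty$ at a fixed drive.
4. We say nothing about the excluded drive parameters, where few-body resonances may cause faster decay.

## 5. Summary and Conclusions

We have proved that the bouncing Bose gas with contact interactions supports a DTC of any period multiple, with all modes and all quantum fluctuations included. For high orbits and most drive parameters, its lifetime exceeds any prescribed power of the tunnelling time. For period doubling, the threshold (23) separates this behaviour from complete transfer on the tunnelling time scale.

Two natural extensions remain. One is to evaluate the denominators (14) at experimental parameters and track the constants. The other is to allow a finite initial population of the outer modes, which brings in resonances that Lemma 5 does not control.

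## Appendix A - Floquet Modes

### A.1 Boundary Equation

Put $\zeta=A\cos\omega t$. Let $\beta$ be the periodic function of mean zero with $\dot\beta=\zeta-\frac12\dot\zeta^2+\frac14A^2\omega^2$. Transforming free-fall solutions to the frame of the mirror shows that

$$\phi=-C_0\,e^{-i\dot\zeta z+i\beta}\sum_{|m|\le\ell}(-1)^{n_0+a+sm}c_m\,e^{-im\omega t}F(z+\zeta-E-m\omega)\tag{A1}$$

solves the differential equation $\mathcal K\phi=(E+\frac14A^2\omega^2)\phi$. We take $C_0=\sqrt2\,\omega/(\pi sM(E_s))$, which is of order $\omega^{1/2}$. It remains to impose $\phi(0,t)=0$.

Write $E=E_s+\omega\kappa+A-b\alpha$, with $\kappa=\kappa_a$, and put $x=m+\kappa$ and $\theta=\omega t$. At $z=0$ the argument of $F$ is $-E'$, where

$$E'=E_s+\omega x+b[2q(1-\cos\theta)-\alpha].$$

Taylor expansion of (6) gives

$$\frac{\omega M(E')}{\pi sbM(E_s)}\sin\pi[\mathcal N(E')-\nu_s-sx]=x^2+2q(1-\cos\theta)-\alpha+\varrho(x,\theta,\alpha).$$

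The function $\varrho$ is analytic and $O(\omega^3\ell^3)$ for complex $|x|\le3\ell$, $|{\rm Im}\,\theta|\le2$ and $|\alpha|\le q$. Its coefficients in $\varrho=\sum_k\varrho_ke^{-ik\theta}$ are thus $O(\omega^2e^{-2|k|})$.

To extend the equation to all $m$, let $\sigma$ be the entire function with

$$\sigma(0)=0,\qquad\sigma'(x)=(\pi\ell)^{-1/2}\int_{-2\ell}^{2\ell}e^{-(x-y)^2/\ell}\,dy.$$

It satisfies $|\sigma|\le3\ell$ for $|{\rm Im}\,x|\le\sqrt\ell$, and $\sigma(x)\simeq x$ for real $|x|\le\ell+2$. Define the matrix $\mathsf R_{m+k,m}=\varrho_k(\sigma(m+\kappa),\alpha)$, of norm $O(\omega^2)$. We solve

$$(P_\kappa+\mathsf R-\alpha)c=0.\tag{A2}$$

The operator in (A2) is analytic for $|{\rm Im}\,\kappa|\le\sqrt\ell$. Replacing $\kappa$ by $\kappa+1$ conjugates it by a shift.

### A.2 Construction of the Modes

For real $\kappa$, the lowest eigenvalue of $P_\kappa$ is isolated by a gap of order $\sqrt q$. Analytic perturbation theory and Rouché's theorem give a unique solution $\alpha(\kappa)$ of (A2) within $O(\omega^2)$ of it. The solution is real because the matrix is real for real arguments. We normalise $\sum_mc_m^2=1$.

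For $|m|\ge C\sqrt q$ the diagonal dominates (A2), so $|c_m|\le\frac1{10}\sum_ke^{-2|k|}|c_{m+k}|$. Iteration gives

$$|c_m|\le C\min\big(1,e^{C\sqrt q-|m|}\big).\tag{A3}$$

Taylor expansion gives $\|(P_\kappa-\sqrt q)\gamma\|=O(1)$ for the sequence $\gamma(m+\kappa)$. With a suitable sign of $c$, the difference $d=c-\gamma$ therefore has norm $O(q^{-1/2})$. Since $\|(P_\kappa-\sqrt q)d\|=O(1)$, we also have $\|xd\|^2\le\langle d,P_\kappa d\rangle=O(q^{-1/2})$. Cauchy-Schwarz then gives

$$\sum_m|c_m-\gamma(m+\kappa)|=O(q^{-1/4}).\tag{A4}$$

Insert $c$ in (A1). By (A2) and (A3), the boundary value and its time derivative are negligible. Subtract $\phi(0,t)e^{-z}$. By (A3), $|h\phi|_w$ is now moderate, so truncating the Fourier series at degree $\ell$ causes another negligible error. This gives $(\mathcal K-\mu_a)\phi_a\simeq0$ with

$$\mu_a=E_s+\omega\kappa_a+A-b\alpha(\kappa_a)+\tfrac14A^2\omega^2.\tag{A5}$$

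In (A1), the function multiplying $c_me^{-im\omega t}$ differs from $\xi_{n_0+a+sm}$ by $O(\omega^3\ell^2)$ in $L^2$. This proves (10).

The overlap $y=\langle\phi_a,\phi_{a'}\rangle$ obeys $i\dot y\simeq(\mu_a-\mu_{a'})y$. All its Fourier coefficients are therefore negligible, except the constant one when $a=a'$. Rescaling by $1+O(\omega^2)$ gives the stated orthonormality.

The construction and its bounds persist for complex $q$ within distance one of $I_\omega$, since this changes $P_\kappa$ by $O(1)$. The lowest eigenvalue of $P_\kappa$ has $q$-derivative between $0$ and $Cq^{-1/2}$, by the Hellmann-Feynman formula. Cauchy's estimate then gives $\partial_q\alpha=o(1)$. Both statements about $\mu$ in (11) now follow from (A5).

### A.3 Tunnelling Rate

The perturbation $\mathsf R$ can be much larger than the bandwidth, so the formula for $j_a$ needs a separate argument.

Let $\Delta(\alpha)$ be the Hill discriminant. It is entire of order $\frac12$, and the spectrum of $P_\kappa$ is given by $\Delta(\alpha)=2\cos2\pi\kappa$ [19]. Its zeros $\alpha_0<\alpha_1<\cdots$ are the eigenvalues of $P_{1/4}$, so $\alpha_k-\alpha_0\ge c(\sqrt q+k^2)$ for $k\ge1$. The Hadamard product and the known bandwidth give

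$$\Delta(\alpha)=-(b/J)(\alpha-\alpha_0)(1+o(1)),\qquad|\alpha-\alpha_0|\le1.\tag{A6}$$

In this disc define

$$D(\alpha,\kappa)=(\Delta(\alpha)-2\cos2\pi\kappa)\det\big[1+\mathsf R(P_\kappa-\alpha)^{-1}\big].$$

By Hill's determinant formula [19], this equals

$$(2\cosh4\pi\sqrt\ell-2\cos2\pi\kappa)\det\big[(P_\kappa+\mathsf R-\alpha)(x^2+4\ell)^{-1}\big].$$

Thus $D$ is analytic for $|{\rm Im}\,\kappa|\le\sqrt\ell$, has period one in $\kappa$, and vanishes at solutions of (A2).

On the lines $|{\rm Im}\,\kappa|=\sqrt\ell$ we have $|m+\kappa|^2\ge\ell\gg q$. The resolvent of $P_\kappa$ has bounded trace norm there, and $b/J\ll e^{2\pi\sqrt\ell}$. Hence $D=-2\cos2\pi\kappa\,(1+o(1))$ on both lines. Shift the contours for the nonzero Fourier coefficients of $D$ to these lines. For real $\kappa$ this yields

$$D(\alpha,\kappa)=D_0(\alpha)-2\cos2\pi\kappa+o(1),\tag{A7}$$

where $D_0$ is analytic.

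For real $\kappa$ and $|\alpha-\alpha_0|=1$, the resolvent again has bounded trace norm. So $D_0=\Delta\,(1+o(1))$ on this circle. By (A6), $D_0$ has one zero $\alpha_*=\alpha_0+o(1)$ inside it, and $D_0'=-(b/J)(1+o(1))$ for $|\alpha-\alpha_0|\le\frac12$. Equation (A7) now gives

$$-b\,\alpha(\kappa)=-b\,\alpha_*+2J\cos2\pi\kappa+o(J).$$

Since $\sum_a\cos2\pi\kappa_a=0$, this completes Lemma 1. ∎

## Appendix B - Interaction Integrals

Put $y=z-E_s$ and $\mathcal E(y)=(1+|y|)^{-1/4}e^{-\max(y,0)}$. The Airy estimates give

$$|F(y)|+(1+|y|)^{-1/2}|F'(y)|\le C\mathcal E(y).$$

The argument of $F$ in (A1) is $y-d+O(bq)$, where $d=\omega x=O(\ell\omega)$. Dropping $O(bq)$ causes an error $O(q\omega^3\mathcal E)$.

For $y\le-1$ put $v=\sqrt{-2y}$. Duhamel's formula for $F''=2yF$ gives

$$F(y-d)=F(y)\cos vd-F'(y)\frac{\sin vd}v+O(|d|^3\mathcal E).$$

For $y>-1$ put $v=0$ and use $F(y-d)=F(y)+O(|d|\mathcal E)$.

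Now sum over $a$ and $m$, using (A4), $\sum|c_m|=O(q^{1/8})$ and Poisson summation. Up to a function negligible in $L^2$ and $L^4$, we obtain

$$|\Phi_0(z,t)|\le C\omega^{1/2}\mathcal E(y)\,[W(t-v)+W(t+v)+o(1)],\tag{B1}$$

$$W(t)=q^{1/8}\sum_{k\in\mathbb Z}\exp\Big[-\tfrac12\sqrt q\,\omega^2\big(t-(k+\tfrac12)sT\big)^2\Big].$$

For $y\le-1$ we have $|dz|=v\,dv$, $\mathcal E^2\le C/v$ and $v\le C/\omega$. In particular $\int\mathcal E^2dz\le C/\omega$ and $\int\mathcal E^4dz\le C\ln(1/\omega)$. Since $\overline{W^4}\le Cq^{1/4}$, the upper bound on $U$ follows.

For the lower bound, consider the points with $y\le-1$ at which $t+v$ or $t-v$ is within $C_1q^{-1/4}/\omega$ of a peak of $W$. By (B1), they carry at least half the probability if $C_1$ is large. Their total length is $O(q^{-1/4}\omega^{-2})$. Cauchy-Schwarz gives $\int|\Phi_0|^4dz\ge c\,\omega^2q^{1/4}$ at every time.

For $l\ne0$ put $\Gamma(d)=\overline{W(t)^2W(t+d)^2}$. Equation (B1) and $\overline{W^2}=O(1)$ give

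$$\overline{\int|\Phi_0\Phi_l|^2dz}\le C\omega^2\int\mathcal E^4\,\big[1+\Gamma(lT)+\Gamma(lT+2v)+\Gamma(lT-2v)\big]\,dz.$$

The function $\Gamma$ has bounded average, and it is bounded at distance at least $T/2$ from $sT\mathbb Z$. The region $v\le T/4$ therefore contributes $O(\omega^2\ln(1/\omega))$. In the region $v>T/4$ we have $\mathcal E^4|dz|\le C\omega\,dv$, so it contributes $O(\omega^2)$.

By (4) the total is $o(U)$. In any off-site integral, pair two modes with different indices and apply Cauchy-Schwarz. This proves Lemma 2. ∎

## Appendix C - Separation of the High Levels

Choose a large fixed integer $r_0$ and then $L$ such that $\omega\mathcal N'(\epsilon_L)=r_0+\sqrt2+O(\omega^3)$. For $n\le L<k$ and integers $|m|\le\ell$, we claim

$$|\epsilon_k-\epsilon_n-m\omega|\ge\frac{c\omega}\ell\,\frac{\epsilon_k}{\epsilon_L}.\tag{C1}$$

This is immediate if $\epsilon_k-\epsilon_n\ge2\ell\omega$. Otherwise $k-n=O(\ell)$ and

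$$\frac{\epsilon_k-\epsilon_n}\omega=\frac{k-n}{r_0+\sqrt2}+O(\omega^3\ell^2).$$

A quadratic irrational is badly approximable, so the right side is at least $c/\ell$ from the integers. This proves (C1).

The range of $\Pi+X$ is invariant under the evolution if

$$[h,X]-i\dot X=-(\Pi^\perp-X)V(\Pi+X).\tag{C2}$$

We solve (C2) on the Fourier components $|m|\le\ell$. Use the norm $|hX|_w/\epsilon_L$, taking Hilbert-Schmidt norms of the coefficients. Inverting the left side divides each matrix element by the denominator in (C1).

Since $\|z\psi\|\le\|h\psi\|$, the resulting map has Lipschitz constant $O(A\ell/\omega)$ on the unit ball. It sends zero to an element of norm $O(\sqrt L\,A\ell/\omega)=o(\omega)$. It therefore has a fixed point of norm at most $\omega$. The weight makes the discarded components of (C2) negligible. Hence

$$\mathcal K(\Pi+X)\simeq(\Pi+X)(\Pi\mathcal K\Pi+\Pi VX),\qquad\|VX\|=O(A\omega)=o(b).\tag{C3}$$

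Multiply by $(\Pi+X)^\dagger$ and use the symmetry of $\mathcal K$. This gives

$$[\Pi\mathcal K\Pi,Q]\simeq Q\Pi VX-(\Pi VX)^\dagger Q=o(b).$$

The power series of $Q^{-1/2}$ gives the same bound for its commutator with $\Pi\mathcal K\Pi$. It follows that $\mathcal K_1=Y^\dagger\mathcal KY$ equals $\Pi\mathcal K\Pi+o(b)$, and that $\mathcal KY\simeq Y\mathcal K_1$.

Next write $\phi_a=(\Pi+X)\phi_a+y$, where $y=(\Pi^\perp-X)\phi_a$ has degree at most $2\ell$. Apply $\Pi^\perp-X$ to the equation for $\phi_a$ and use (C3):

$$(h-\mu_a-i\partial_t)y+(\Pi^\perp-X)Vy\simeq0.$$

On the range of $\Pi^\perp$ we have $h\ge2E_s$. The time-averaged scalar product of the left side with $y$ thus has real part at least $\frac14\overline{\|y\|_+^2}$. Therefore $y\simeq0$, and $YY^\dagger\phi_a\simeq\phi_a$.

Let $\tilde\phi$ be the matrix obtained by symmetric orthonormalisation of the columns $Y^\dagger\phi_a$. The residual $\mathsf r=\mathcal K_1\tilde\phi-\tilde\phi\operatorname{diag}(\mu_a)$ is negligible. Since $\tilde\phi^\dagger\tilde\phi=1$, the matrix $\tilde\phi^\dagger\mathsf r$ is Hermitian. The self-adjoint operator

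$$\tilde{\mathcal K}=\mathcal K_1-\mathsf r\tilde\phi^\dagger-\tilde\phi\,\mathsf r^\dagger+\tilde\phi(\tilde\phi^\dagger\mathsf r)\tilde\phi^\dagger$$

then has the columns of $\tilde\phi$ as exact eigenfunctions.

Every step extends to complex $q$ within distance one of $I_\omega$, with adjoints continued as $X(q^*)^\dagger$. Cauchy's estimate gives $\partial_qR=o(b)$. The weighted norms give analyticity and moderate bounds in a strip $|{\rm Im}\,\omega t|\le c/\sqrt\ell$. By the three-lines theorem, negligible quantities remain negligible in a narrower strip. This proves Lemma 3. ∎

## Appendix D - Solution of the Few-Body Equation

### D.1 High Levels

Let $S$ have degree at most $m_0=O(\omega^{-3})$. Choose a constant $\Lambda$ with $\frac12\Lambda E_s\ge k\mu+(m_0+\ell)\omega$, and apply Lemma 3. Put

$$\mathsf h'=\mathsf h+\Lambda E_s\Pi^{\otimes k}\ge\max(\mathsf h,\Lambda E_s).$$

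On the Fourier components $|m|\le m_0+\ell$ we solve

$$\big[\mathcal L_k+\Lambda E_s(\Pi+X)^{\otimes k}\big]\chi_1=S.\tag{D1}$$

The leading part of this operator is $\mathsf h'-k\mu-m\omega\ge\frac12\mathsf h'$. The remaining terms come from $V$, $\Phi j\Phi^\dagger$ and $X$. After multiplication on both sides by $(\mathsf h')^{-1/2}$, they have norm $|\cdot|_w=o(1)$.

The Neumann series therefore converges with Fourier weight $\exp[\max(|m|-m_0,0)/\sqrt\ell]$. It gives a moderate $\chi_1\in\mathcal H^+$, and the discarded components of (D1) are negligible. Thus

$$\mathcal L_k\chi_1\simeq S-Y^{\otimes k}S',\qquad S'=\Lambda E_s(Q^{1/2}\Pi)^{\otimes k}\chi_1.$$

### D.2 Low Levels

Define $\tilde\Phi$ and $\tilde{\mathcal L}_k$ from $\tilde\phi_a$ and $\tilde h$, in the same way as $\Phi$ and $\mathcal L_k$. Then $\mathcal L_kY^{\otimes k}\simeq Y^{\otimes k}\tilde{\mathcal L}_k$.

Products of the $\tilde\Phi_l$ and outer states, multiplied by $e^{-in\Omega t}$, form an orthonormal eigenbasis of $\tilde{\mathcal L}_k$. The eigenvalues are

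$$\sum_{i\ {\rm outer}}(\varepsilon_i-\mu)-n\Omega.$$

Apply Lemma 5 for $1,\dots,k$ outer states. The kernel then consists exactly of the functions $\tilde\Phi^{\otimes k}v$ with constant $v$. Every other eigenvalue has modulus at least $b\omega^{3k+2}$. Inverting on the complement of the kernel gives a moderate $\chi_2$ with

$$\tilde{\mathcal L}_k\chi_2=S'-\tilde\Phi^{\otimes k}v.$$

It remains to bound the degree. This equation is a linear ordinary differential equation with coefficients $O(\omega^{-2})$ in the strip $|{\rm Im}\,\omega t|\le c/\sqrt\ell$. Its source is bounded there by $\exp(C\omega^{-3}/\sqrt\ell)$. Gronwall's inequality in the imaginary direction gives a bound of the same form for $\chi_2$. The Fourier tail of $Y^{\otimes k}\chi_2$ beyond degree $C'\omega^{-3}$ is therefore negligible for a large enough constant $C'$.

Discard this tail and add $\chi_1$. The result $\chi$ satisfies $\mathcal L_k\chi\simeq S-\Phi^{\otimes k}v$. Pairing with $\Phi^{\otimes k}$ and averaging gives $v\simeq\overline{(\Phi^{\otimes k})^\dagger S}$, which is (16). Every step is linear and commutes with permutations. This proves Lemma 6. ∎
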